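\documentclass{amsproc}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Flat Transversals of Pairwise Intersecting Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the least dimension of a flat that is guaranteed to meet a constant fraction of any finite family of pairwise intersecting convex sets in $\R^d$ is $d-\Theta(\sqrt d)$. This answers the pairwise case of a question of B\'ar\'any and Kalai, up to a constant factor in the codimension.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

A family of sets is {\em $k$-wise intersecting} if every $k$ or fewer of its members have a common point. By Helly's theorem, a single point meets all members of a finite $(d+1)$-wise intersecting family of convex sets in $\R^d$. For smaller $k$ one can look instead for an {\em $r$-flat}, an affine subspace of dimension $r$, that meets many of the members. Let $r(k,d)$ be the least $r$ for which there is an $\varepsilon=\varepsilon(k,d)>0$ such that every finite $k$-wise intersecting family $\mathcal K$ of convex sets in $\R^d$ has an $r$-flat meeting at least $\varepsilon\abs{\mathcal K}$ of its members. B\'ar\'any and Kalai~\cite[Section~8.1]{BarKal} ask for which $k$, $r$, and $d$ such a flat exists, which amounts to asking for the value of $r(k,d)$. Three bounds form the background to this question:

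\begin{enumerate}
\item
{\em Projection} to $\R^{k-1}$, followed by Helly's theorem, gives $r(k,d)\le d-k+1$ for $k\le d+1$.

\item
{\em Generic flats} of codimension $\lfloor d/k\rfloor$ are $k$-wise intersecting, and a flat of dimension less than $\lfloor d/k\rfloor$ meets only a bounded number of them. Hence $r(k,d)\ge\lfloor d/k\rfloor$.

\item
In {\em three dimensions}, Mart\'{\i}nez-Sandoval, Rold\'an-Pensado, and Rubin~\cite{MRR} asked whether pairwise intersection forces a line through a constant fraction of the sets. Special cases of this question, and of its version for two families, were proved in~\cite{Bar,BDPV}. Rubin~\cite{Rub} recently showed that the answer is yes. By projection, $r(2,d)\le d-2$ for $d\ge3$.
\end{enumerate}

For pairwise intersecting sets in high dimensions, the best earlier bounds known to us are therefore $\lfloor d/2\rfloor\le r(2,d)\le d-2$. The lower bound is exact for $d\le4$, and one might expect generic flats to be the worst case in every dimension.

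We show that neither bound gives the truth. A flat of codimension about $\sqrt d/2$ always suffices, and one of codimension $\sqrt{8d}$ may meet only a bounded number of the sets, however it is placed. The first statement improves the earlier upper bound for all $d\ge25$, and the second improves the earlier lower bound for all $d\ge32$. For $k\ge3$ we do not determine $r(k,d)$, but we show that generic flats are not the worst case there either.

Our method is the one by which Eppstein~\cite{Epp} separated thickness from geometric thickness. There, points are indexed by small subsets of an ordered set, Ramsey's theorem is applied repeatedly until their geometry depends only on the order of the indices, and the resulting uniform configurations are analyzed directly. Here the points are witnesses to the pairwise intersections. Rubin's proof in three dimensions also has a Ramsey-type step, applied to planar projections of the sets.

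We borrow several other ideas. Bisecting the tiles of a grid and counting sign changes along its lines comes from Guth's work on the multilinear Kakeya problem~\cite{Gut}. The passage from a bounded number of sets to a constant fraction is due to Matou\v sek~\cite{Mat04}. Our construction uses widely separated coordinates, like the stretched grid of Bukh, Matou\v sek, and Nivasch~\cite{BMN}, and its analysis rests on elementary forms of facts about tropical convex hulls~\cite{DevStu} and tropical linear spaces~\cite{Spe}.

\begin{theorem}
\label{thm:main}
For every $d\ge1$,
\[
d-\sqrt{8d}\;<\;r(2,d)\;\le\;d-\tfrac12\lfloor\sqrt d\rfloor .
\]
Moreover, $r(k,d)>d/\lceil k/2\rceil-\sqrt{8d}-2$ for every $k\ge2$.
\end{theorem}

\begin{proof}
Let $m=\lfloor\sqrt d\rfloor$, and project a given pairwise intersecting family to $\R^{m^2}$. Lemma~\ref{lem:fraction}, applied to two copies of the projected family, gives a flat of codimension $\lceil m/2\rceil$ meeting a constant fraction of the projected sets. Its preimage has the same codimension and meets the corresponding original sets. This proves the upper bound.

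For the lower bound let $q=\lceil\sqrt{2d}\,\rceil$, so that $q(q+1)/2\ge d+1$ and $2q-2<\sqrt{8d}$. If $d\le 2q-2$ there is nothing to prove. Otherwise, Lemma~\ref{lem:few} provides arbitrarily large families of pairwise intersecting polytopes in $\R^d$, of which a flat of codimension $2q-1$ meets only a bounded number. Thus $r(2,d)\ge d-2q+2$.

Finally, let $b=\lceil k/2\rceil$ and $e=\lfloor(d+1)/b\rfloor-1$, so that $d/b-2<e\le d$. The last claim is trivial unless $e\ge1$ and $e\ge\sqrt{8e}$. In that case we apply Lemma~\ref{lem:join} to the families just described, taken in $\R^e$. We obtain $k$-wise intersecting families in a space of dimension $b(e+1)-1\le d$, and they show that $r(k,d)>e-\sqrt{8e}$.
\end{proof}

Sections \ref{sec:uniform} to~\ref{sec:transversal} prove a finite version of the upper bound, Section~\ref{sec:construction} gives the construction, and Section~\ref{sec:completion} supplies the two remaining lemmas.

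\section{Restriction to Uniform Arrays}
\label{sec:uniform}

In this section and the next two, $d=m^2$ and $c=\lceil m/2\rceil$.

An {\em array} consists of points $p_{ij}\in\R^d$, its {\em entries}, where $i$ ranges over a finite ordered set of rows and $j$ over a finite ordered set of columns. A {\em subarray} is obtained by deleting rows and columns. A {\em row hull} or {\em column hull} is the convex hull of the entries in one row or column. The {\em pattern} of a tuple of row and column indices records which of $<$, $=$, and $>$ holds between each two of its row indices, and between each two of its column indices. The pattern of a tuple of entries is the pattern of their indices.

Three classical theorems will be needed~\cite{GRS,Kir,Mat02}. The first is the usual product form of Ramsey's theorem.

\begin{lemma}[Ramsey's theorem]
\label{lem:ramsey}
Suppose that tuples of row and column indices, of bounded length, are colored with a bounded number of colors. If $N$ is sufficiently large in terms of these bounds and of $\ell$, then every $N\times N$ array has an $\ell\times\ell$ subarray in which the color of a tuple depends only on its pattern. The same holds for sequences and their subsequences.
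\end{lemma}

\begin{lemma}[the ham sandwich theorem]
\label{lem:ham}
For any $d$ finite sets in $\R^d$, there is a hyperplane each of whose open sides contains at most half of the points of each set.
\end{lemma}

Call a set of red and blue points {\em separable} if some affine function is positive on the red points and negative on the blue points.

\begin{lemma}[Kirchberger's theorem]
\label{lem:kirch}
A finite set of red and blue points in $\R^d$ is separable if each of its subsets of at most $d+2$ points is separable.
\end{lemma}

An array or sequence is in {\em general position} if every $d+1$ of its entries are affinely independent. Define a {\em uniform array} to be an array in general position with two properties. First, the orientation of a tuple of $d+1$ entries depends only on its pattern. Second, the separability of a tuple of at most $d+2$ red and blue entries depends only on its pattern and its coloring.

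\begin{lemma}
\label{lem:uniform}
For every $\ell$, every sufficiently large square array in general position has a uniform $\ell\times\ell$ subarray.
\end{lemma}

\begin{proof}
Label each tuple of at most $d+2$ entries with the list of its separable colorings, and also with its orientation if it has $d+1$ entries. Apply Lemma~\ref{lem:ramsey} to these labels.
\end{proof}

\section{Restriction to Alternating Arrays}

For a set $G$ of columns and a column $j\notin G$, let $l(G,j)$ be the number of members of $G$ that precede $j$. Define an array to be {\em alternating} if, for every set $G$ of $c$ columns, there is an affine function $f_G$ such that $f_G(p_{ij})$ has sign $(-1)^{l(G,j)}$ for all rows $i$ and all columns $j\notin G$. It is important that one function serves for all the rows.

\begin{lemma}
\label{lem:alternating}
Every sufficiently large uniform square array is alternating, or becomes alternating when its rows and columns are exchanged.
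\end{lemma}

\begin{proof}
Let $L$ be a large odd number. Take an $mL\times mL$ subarray, and cut it into $m^2=d$ {\em tiles}, each formed by $L$ consecutive rows and $L$ consecutive columns. Let $\Pi$ be a hyperplane bisecting all the tiles, as in Lemma~\ref{lem:ham}. Since $L^2$ is odd, $\Pi$ contains an entry of each tile. By general position it contains exactly these $d$ entries and is spanned by them. Each tile therefore has $(L^2-1)/2$ entries on each side of~$\Pi$.

The rows of these $d$ entries cut the other rows of the subarray into at most $d+1$ intervals, and their columns do the same to the other columns. By uniformity, all entries in the product of a row interval and a column interval lie on the same side of $\Pi$. Call a row or column {\em good} if it lies in an interval with at least $d+2$ members, and call an entry good if its row and column are good. At most $(d+2)^2$ rows and $(d+2)^2$ columns fail to be good. So, if $L$ is large enough, each tile has at least $L^2/4$ good entries on each side of $\Pi$.

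Say that a good row or column is {\em mixed} in a tile if its good entries in that tile lie on both sides of $\Pi$. For a given tile, let $x$ be the fraction of its good rows that are mixed, and $y$ the fraction of its good columns that are mixed. We claim that $x+y\ge1$. This is clear if $x=1$ or $y=1$. Otherwise there are both unmixed good rows and unmixed good columns. Each such row shares a good entry with each such column, so all their good entries in the tile lie on one side of $\Pi$. The other side then has at most $xyL^2$ good entries of the tile. Hence $xy\ge1/4$, and the claim follows.

After exchanging rows and columns if necessary, the values of $x$ sum to at least $m^2/2$ over all tiles. They then sum to at least $m/2$ over some $m$ tiles that share their rows. One of these rows is good and is mixed in at least $c$ tiles, so its good entries change sides at least $c$ times. Let $I$ be the interval containing this row. We obtain column intervals $J_0,\dots,J_c$, in this order, such that the products $I\times J_0,\dots,I\times J_c$ lie alternately on the two sides of $\Pi$. All these intervals have at least $d+2$ members.

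Now return to the whole array, and let $G$ be any set of $c$ columns. For $j\notin G$, color $p_{ij}$ red if $l(G,j)$ is even and blue if it is odd. Any $d+2$ or fewer colored entries can be moved, without changing their pattern, so that those with $l(G,j)=l$ land in $I\times J_l$. After this move they are separable by $\Pi$, so by uniformity they were separable before it. Lemma~\ref{lem:kirch} now gives $f_G$.
\end{proof}

\section{Transversals of Alternating Arrays}
\label{sec:transversal}

Our flat will be the common zero set of $c$ of the functions $f_G$. To show that it meets a row hull we need to control the magnitudes of these functions along the row, as well as their signs. For this we use the fact that every long sequence contains a stretched subsequence. Statements of this kind are known from work on unavoidable Tverberg partitions~\cite{BLN,Por}; we include a proof of the version we use.

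\begin{lemma}
\label{lem:stretched}
For every $K\ge2$ and $\ell$, every sufficiently long sequence in general position in $\R^d$ has a subsequence of length $\ell$ with the following property. There is a basis $t_0,\dots,t_d$ of the affine functions on $\R^d$, all positive on the subsequence, such that each ratio $t_h/t_{h-1}$ grows by a factor of at least $K$ from each term of the subsequence to the next.
\end{lemma}

\begin{proof}
Identify a point $x$ with the vector $(1,x)\in\R^{d+1}$, and write $[\cdots]$ for the determinant of $d+1$ such vectors. By Lemma~\ref{lem:ramsey}, and a change of orientation if necessary, we may assume that it is positive on every tuple of terms taken in their sequence order.

For $1\le h\le d$, write $d+3$ terms, in their sequence order, as $(U,u,x,y,w,W)$, where $U$ consists of $h-1$ terms and $W$ of $d-h$ terms. Put $\langle x,y\rangle=[U,x,y,W]$, and consider the cross ratio
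\[
\chi(u,x,y,w)=\frac{\langle u,y\rangle\langle x,w\rangle}{\langle u,x\rangle\langle y,w\rangle}.
\]
By Lemma~\ref{lem:ramsey} again, we may assume for each $h$ that either $\chi\ge2$ for all such tuples or $\chi<2$ for all of them.

The second alternative is impossible. Fix $U$ and $W$ with five terms $x_1,\dots,x_5$ between them. Modulo the span of $U$ and $W$, the form $\langle\cdot,\cdot\rangle$ is a determinant on a two-dimensional space. Rescale $x_1,\dots,x_4$ by positive factors so that $\langle x_i,x_5\rangle=1$; this does not change $\chi$. Then there are numbers $s_1<s_2<s_3<s_4$ with $\langle x_i,x_j\rangle=s_j-s_i$, and
\[
\chi(x_2,x_3,x_4,x_5)=\frac{s_4-s_2}{s_3-s_2},\qquad
\chi(x_1,x_2,x_3,x_4)>\frac{s_4-s_2}{s_4-s_3}.
\]
One of these two fractions is at least two.

Let $u_1,\dots,u_d$ be the first $d$ terms and $w_1,\dots,w_d$ the last $d$ terms, and define
\[
t_h(x)=[u_1,\dots,u_h,x,w_{h+1},\dots,w_d]\qquad(0\le h\le d).
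\]
These functions are positive on all the remaining terms. They are linearly independent, because $t_h$ vanishes at $u_1,\dots,u_h$ but, for $h<d$, not at $u_{h+1}$. From one remaining term $x$ to a later one $y$, the ratio $t_h/t_{h-1}$ is multiplied by $\chi(u_h,x,y,w_h)\ge2$, where $U=(u_1,\dots,u_{h-1})$ and $W=(w_{h+1},\dots,w_d)$. To finish, keep one in every $\lceil\log_2K\rceil$ of the remaining terms.
\end{proof}

\begin{lemma}
\label{lem:row}
There is an $N_0=N_0(d)$ with the following property. Let $x_1,\dots,x_{N_0}$ be in general position in $\R^d$. For each set $G$ of $c$ indices, let $f_G$ be an affine function with sign $(-1)^{l(G,j)}$ at $x_j$ for all $j\notin G$. Then some $c$ of these functions are linearly independent and have a common zero in $\conv\{x_1,\dots,x_{N_0}\}$.
\end{lemma}

\begin{proof}
Let $H>d$ be a large number depending only on $d$. Pass to a long subsequence given by Lemma~\ref{lem:stretched} with $K=H^2$, and expand each function as $f_G=\sum_h a_{G,h}t_h$. Say that $h$ {\em leads} for $(G,j)$ if, at $x_j$, the absolute value of the $h$th summand is at least $H$ times that of every other summand. In that case
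\begin{equation}
\label{eq:lead}
\abs{f_G(x_j)-a_{G,h}t_h(x_j)}\le\frac dH\,\abs{a_{G,h}}\,t_h(x_j),
\end{equation}
and so $f_G(x_j)$ has the sign of $a_{G,h}$.

For fixed $G$, the absolute ratio of two nonzero summands lies strictly between $1/H$ and $H$ at no more than one $x_j$. Thus some index leads for all but at most $(d+1)^2$ values of $j$. Color $(G,j)$ by its leading index, or by the absence of one, and apply Lemma~\ref{lem:ramsey}. In the resulting subsequence, the color of a pair with $j\notin G$ depends only on $l(G,j)$. If this subsequence is long enough, then for each $l$ we can choose $G$ so that $l(G,j)=l$ for more than $(d+1)^2$ values of $j$. Hence there are indices $h_0,\dots,h_c$ such that $h_l$ leads whenever $l(G,j)=l$. The signs alternate, so $h_{l-1}\ne h_l$.

Between the first $c$ and the last $c$ indices of the subsequence, choose indices
\[
j_0<g_1<j_1<\dots<g_c<j_c,
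\]
and put $y_s=x_{j_s}$. For $1\le l\le c$, let $G_l$ consist of the first $l-1$ indices, the index $g_l$, and the last $c-l$ indices. Then $h_{l-1}$ leads for $(G_l,j_s)$ when $s<l$, and $h_l$ leads when $s\ge l$. These two indices have coefficients of opposite signs in $f_{G_l}$. Starting from $T_0=t_{h_0}$, we can therefore choose in turn a nonzero multiple $f_l$ of $f_{G_l}$ and a positive multiple $T_l$ of $t_{h_l}$ such that the two corresponding summands of $f_l$ are $-T_{l-1}$ and $T_l$.

By the definition of leading, $T_{l-1}(y_s)\le T_l(y_s)/H$ for $l\le s$, and $T_l(y_s)\le T_{l-1}(y_s)/H$ for $l>s$. Therefore $T_l(y_s)\le T_s(y_s)/H$ for all $l\ne s$. Together with~\eqref{eq:lead}, this shows that each coordinate of
\[
v_s=\frac{1}{T_s(y_s)}\bigl(f_1(y_s),\dots,f_c(y_s)\bigr)\qquad(0\le s\le c)
\]
is within $2d/H$ of the corresponding coordinate of $e_s-e_{s+1}$. Here $e_1,\dots,e_c$ is the standard basis of $\R^c$ and $e_0=e_{c+1}=0$.

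The $c+1$ vectors $e_s-e_{s+1}$ span $\R^c$ and sum to zero, so they are the vertices of a simplex with the origin in its interior. If $H$ is large enough, the same is true of the $v_s$. It follows that $f_1,\dots,f_c$ are linearly independent, and that $\sum_s\mu_sv_s=0$ for some positive numbers $\mu_s$. The average of the points $y_s$, with weights proportional to $\mu_s/T_s(y_s)$, is a common zero of $f_1,\dots,f_c$.
\end{proof}

\begin{lemma}
\label{lem:finite}
For every $Q$ there is an $N$ such that, for every $N\times N$ array in $\R^d$, some flat of codimension $c$ meets at least $Q$ of the row hulls or at least $Q$ of the column hulls.
\end{lemma}

\begin{proof}
Suppose first that the array is in general position. By Lemmas \ref{lem:uniform} and~\ref{lem:alternating}, we may exchange rows and columns if necessary and pass to an alternating subarray with $N_0$ columns and $Q\,2^{cN_0}$ rows. Fix its functions $f_G$. For each row, Lemma~\ref{lem:row} selects $c$ of these functions whose common zeros form a flat of codimension $c$ meeting the row hull. There are at most $2^{cN_0}$ possible selections, so $Q$ rows make the same one.

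An arbitrary array is a limit of arrays in general position. Infinitely many of these have a flat meeting the hulls of the same $Q$ rows, or of the same $Q$ columns. These flats all meet a fixed bounded set, so a subsequence of them converges, and its limit is the required flat.
\end{proof}

\section{Construction of Families without Transversals}
\label{sec:construction}

In this section $d\ge1$ is arbitrary and $q(q+1)/2\ge d+1$. Let $\Omega$ be any set of $d+1$ pairs of integers $(u,v)$ with $1\le u\le v\le q$. We call the members of $\Omega$ {\em coordinates}, and identify $\R^d$ with the hyperplane $\sum_\alpha z_\alpha=1$ in $\R^\Omega$.

Fix $n\ge2$, and let $B=32q^2$. List the ordered pairs $(i,j)$ of distinct members of $\{1,\dots,n\}$ in lexicographic order, and assign to them in turn the numbers
\[
\rho_{ij}=B^{-n(n-1)},\ \dots,\ B^{-2},\ B^{-1}.
\]
Thus $\rho_{12}$ is the smallest of these numbers, and those with a given first index are consecutive. Put $\xi_{ij}=i+\rho_{ij}$, and for $i<j$ define
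\[
P_{ij}(u,v)=P_{ji}(u,v)=u\,\xi_{ij}+v\,\xi_{ji}.
\]
Choose $\tau>1$ so large that
\begin{equation}
\label{eq:tau}
2q\log_\tau(nd)\le\rho_{12}/8.
\end{equation}
Let $p_{ij}=p_{ji}$ be the point of our hyperplane proportional to $(\tau^{P_{ij}(\alpha)})_{\alpha\in\Omega}$, and let
\[
K_i=\conv\{p_{ij}: j\ne i\}.
\]
The polytopes $K_1,\dots,K_n$ are pairwise intersecting, and all their points have positive coordinates.

We will compare two descriptions of the ratios between the coordinates of a point. Lying on a given flat forces many of these ratios to be close to values that depend only on the flat. Lying in $K_i$ forces many of them to reveal the value of~$i$.

\begin{lemma}
\label{lem:forest}
For every flat $F$ of codimension $s$ in our hyperplane there is a set $C\subset\R$, with $\abs C\le 2^{d+1}(d+1)^2$, that has the following property. For every $z\in F$ with positive coordinates there is a forest on the vertex set $\Omega$ with $s$ edges, such that for each edge $\alpha\beta$, taken in either direction, $\log_\tau(z_\alpha/z_\beta)$ is within $\log_\tau d$ of a member of $C$.
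\end{lemma}

\begin{proof}
The vectors $w\in\R^\Omega$ orthogonal to all points of $F$ form a linear space $W$ of dimension $s$. A nonzero vector of $W$ with inclusion-minimal support is determined up to scaling by its support. Let $C$ consist of the numbers $\log_\tau\abs{w_\beta/w_\alpha}$, for all such vectors $w$ and all $\alpha,\beta$ in their supports.

We build the forest one edge at a time. Suppose it has fewer than $s$ edges, and choose one vertex from each of its components. Fewer than $s$ vertices are left unchosen, so some nonzero $w\in W$ vanishes on all of them, and we may take $w$ to have minimal support. Since $\sum_\alpha w_\alpha z_\alpha=0$, the two largest of the numbers $\abs{w_\alpha z_\alpha}$ are nonzero and are within a factor $d$ of each other. Their two coordinates lie in different components, and we join them by an edge.
\end{proof}

Now fix $i$ and a point $z\in K_i$. We can write $z_\alpha=\sum_{j\ne i}\tau^{\lambda_j+P_{ij}(\alpha)}$ with $\lambda_j\in\R\cup\{-\infty\}$. Let
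\[
Z_\alpha=\max_{j\ne i}\bigl(\lambda_j+P_{ij}(\alpha)\bigr),
\]
so that
\begin{equation}
\label{eq:max}
0\le\log_\tau z_\alpha-Z_\alpha\le\log_\tau n.
\end{equation}
For each $\alpha$ choose an index $j$ attaining the maximum, and call it the {\em owner} of $\alpha$. If $\alpha$ has owner $j$ and $\beta$ has owner $j'$, then the definition of the maximum gives
\begin{equation}
\label{eq:between}
P_{ij}(\beta)-P_{ij}(\alpha)\le Z_\beta-Z_\alpha\le P_{ij'}(\beta)-P_{ij'}(\alpha).
\end{equation}
Define the {\em level} of a coordinate $(u,v)$ with owner $j$ to be $u$ if $j<i$ and $v$ if $j>i$. In both cases the level is the coefficient of $\xi_{ji}$ in $P_{ij}(u,v)$.

\begin{lemma}
\label{lem:levels}
If $\alpha$ and $\beta$ have owners $j<j'$, then the level of $\alpha$ is at most that of $\beta$. If $j<i<j'$, it is strictly smaller.
\end{lemma}

\begin{proof}
By~\eqref{eq:between}, the linear function $\Delta=P_{ij'}-P_{ij}$ satisfies $\Delta(\beta)\ge\Delta(\alpha)$.

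Suppose $j$ and $j'$ are on the same side of $i$. In $\Delta$, the level has coefficient $\xi_{j'i}-\xi_{ji}\ge1$, and the other variable has coefficient $\rho_{ij'}-\rho_{ij}$, whose absolute value is less than $1/q$. If $\beta$ had smaller level than $\alpha$, we would have $\Delta(\beta)<\Delta(\alpha)$.

Suppose instead that $j<i<j'$, and write $\alpha=(u,v)$ and $\beta=(u',v')$. The coefficients of $\Delta$ are now $\xi_{ij'}-\xi_{ji}$ and $\xi_{j'i}-\xi_{ij}$, and both are positive. If $v'\le u$, then $u'\le v'\le u\le v$. Since $\alpha\ne\beta$, this again gives $\Delta(\beta)<\Delta(\alpha)$. Hence $u<v'$.
\end{proof}

Call an owner {\em long} if it owns coordinates of at least two levels, and {\em short} otherwise. By Lemma~\ref{lem:levels}, the intervals of levels spanned by different long owners have disjoint interiors in $[1,q]$, so there are at most $q-1$ long owners. We partition $\Omega$ into at most $2q-1$ {\em blocks}. The coordinates of each long owner form one block. For each level, the coordinates of that level with short owners form one block, if there are any. Lemma~\ref{lem:levels} also shows that the owners in any one block are consecutive among all the owners, and are all on the same side of $i$.

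If the smallest and largest owners in a block are $j_1$ and $j_2$, we give the block the {\em window} $[\rho_{ij_1}/2,\,q\rho_{ij_2}]$. The block of a long owner $j$ also gets a second window, $[\rho_{ji}/2,\,q\rho_{ji}]$. The windows of different blocks come from disjoint runs of consecutive numbers in the list of the $\rho$'s. Therefore two numbers that lie in windows of different blocks differ by a factor of at least $B/2q=16q$.

\begin{lemma}
\label{lem:window}
If $\alpha\ne\beta$ are in the same block, then $Z_\beta-Z_\alpha$ is the sum of an integer and a number $\delta$ whose absolute value lies in a window of that block.
\end{lemma}

\begin{proof}
Suppose the block belongs to a long owner $j$. Both inequalities in~\eqref{eq:between} are then equalities, so $Z_\beta-Z_\alpha$ is an integer plus $\delta=a\rho_{ij}+a'\rho_{ji}$. Here $a$ and $a'$ are integers, not both zero, of absolute value less than $q$. If $\rho$ is the largest of $\rho_{ij}$ and $\rho_{ji}$ that has a nonzero coefficient, then $\rho/2\le\abs\delta\le q\rho$.

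Otherwise $\alpha$ and $\beta$ have the same level, and their owners $j$ and $j'$ are on the same side of $i$. Their other variables differ by an integer $a$ with $0<\abs a<q$. By~\eqref{eq:between}, $Z_\beta-Z_\alpha$ lies between $a\xi_{ij}$ and $a\xi_{ij'}$. It therefore equals $ai+\delta$, where $\abs\delta$ is between $\abs a\rho_{ij}$ and $\abs a\rho_{ij'}$.
\end{proof}

\begin{lemma}
\label{lem:few}
Suppose $2q-1\le d$. There is an $M$, depending on $d$ and $q$ but not on $n$, such that every flat of codimension $2q-1$ meets at most $M$ of the polytopes $K_1,\dots,K_n$.
\end{lemma}

\begin{proof}
Let $F$ be such a flat, let $C$ be given by Lemma~\ref{lem:forest}, and let $C^*$ be the set of sums of at most $2q-1$ members of $C$, repetitions allowed. The size of $C^*$ is bounded in terms of $d$ and $q$.

Suppose $z\in F\cap K_i$. The forest of $z$ has $2q-1$ edges, and $z$ has at most $2q-1$ blocks. Contracting each block to a vertex therefore produces a multigraph with a cycle, possibly a loop or a pair of parallel edges. This cycle passes through $t\le2q-1$ distinct blocks, entering the $s$th block at a coordinate $\alpha_s$ and leaving it at a coordinate $\beta_s$. Since the forest itself has no cycle, $\alpha_s\ne\beta_s$ for at least one $s$. With $\alpha_{t+1}=\alpha_1$ we have
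\[
\sum_{s=1}^t(Z_{\beta_s}-Z_{\alpha_s})=\sum_{s=1}^t(Z_{\beta_s}-Z_{\alpha_{s+1}}).
\]

Each $\beta_s\alpha_{s+1}$ is an edge of the forest. By Lemma~\ref{lem:forest}, \eqref{eq:max}, and~\eqref{eq:tau}, the right side is within $\rho_{12}/8$ of some $\gamma\in C^*$.

By Lemma~\ref{lem:window}, the left side is an integer plus at least one and fewer than $2q$ numbers whose absolute values lie in windows of distinct blocks. Let $\delta$ be the one of largest absolute value. Each of the others is smaller by a factor of at least $16q$, so together they contribute at most $\abs\delta/8$. Also $\rho_{12}/8\le\abs\delta/4$ and $2\abs\delta<1/2$. Consequently the distance $\|\gamma\|$ from $\gamma$ to the nearest integer is between $\abs\delta/2$ and $2\abs\delta$.

From the definition of the windows we conclude that either
\[
\tfrac14\min_{j\ne i}\rho_{ij}\le\|\gamma\|\le2q\max_{j\ne i}\rho_{ij},
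\]
or
\[
\tfrac14\rho_{ji}\le\|\gamma\|\le2q\rho_{ji}\quad\text{for some }j\ne i.
\]
Since $B>8q$, a given $\gamma$ satisfies the first condition for at most one $i$, and the second for at most one ordered pair $(j,i)$. Hence $F$ meets at most $2\abs{C^*}$ of the polytopes.
\end{proof}

\section{Completion of the Proof}
\label{sec:completion}

Two steps of the proof of Theorem~\ref{thm:main} remain. The first turns Lemma~\ref{lem:finite} into a statement about constant fractions, by the sampling argument from Matou\v sek's fractional Helly theorem~\cite{Mat04}. It applies to two families as well as to one.

\begin{lemma}
\label{lem:fraction}
Let $d=m^2$ and $c=\lceil m/2\rceil$. There is an $\varepsilon>0$, depending only on $d$, with the following property. If $\mathcal A$ and $\mathcal B$ are finite nonempty families of convex sets in $\R^d$, and every member of $\mathcal A$ meets every member of $\mathcal B$, then some flat of codimension $c$ meets at least an $\varepsilon$ fraction of one of the two families.
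\end{lemma}

\begin{proof}
All flats in this proof have codimension $c$. A flat is specified by the $D=c(d+1)$ coefficients of its equations. Let $Q=D+1$, and let $N$ be given by Lemma~\ref{lem:finite}.

By the Tarski--Seidenberg theorem, the condition that these coefficients define a flat meeting the convex hull of $N$ given points is a Boolean combination of polynomial inequalities, whose number and degrees are bounded in terms of $d$. A set of $S$ polynomials of bounded degree in $D$ variables has $O(S^D)$ sign patterns~\cite[Section~6.2]{Mat02}. Hence there is a $\kappa=\kappa(d)$ such that, for any list of $S$ such hulls, at most $\kappa S^D$ sets of positions in the list arise as the set of hulls met by a flat. Since $Q>D$, we can choose $S\ge Q$ so large that
\[
\frac{4\kappa S^D}{\binom SQ}<\frac1{2\binom NQ}.
\]
Let $\varepsilon=1/S$, and suppose that no flat meets an $\varepsilon$ fraction of either family.

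Choose a point $p(A,B)\in A\cap B$ for each $A\in\mathcal A$ and $B\in\mathcal B$. Fix any $B_1,\dots,B_N\in\mathcal B$, and for $A\in\mathcal A$ let
\[
A'=\conv\{p(A,B_1),\dots,p(A,B_N)\}\subseteq A.
\]
Let $\pi$ be the probability that, for $Q$ independent uniformly random members $A$ of $\mathcal A$, some flat meets all $Q$ sets $A'$.

Draw a list of $S$ independent uniformly random members of $\mathcal A$, and consider any $Q$ positions in it. With probability $\pi$ some flat meets the sets $A'$ in these positions. Choose such a flat depending only on those $Q$ members. It misses the sets in all other positions with conditional probability at least $(1-\varepsilon)^S\ge1/4$. Taking expectations in the bound on the number of sets of positions gives $\binom SQ\pi/4\le\kappa S^D$, and so $\pi<1/\bigl(2\binom NQ\bigr)$. The same reasoning applies with the two families exchanged.

Now choose $A_1,\dots,A_N\in\mathcal A$ and $B_1,\dots,B_N\in\mathcal B$ independently and uniformly, and form the array $p_{ij}=p(A_i,B_j)$. By the union bound, the probability that some flat meets $Q$ row hulls is less than $1/2$, and so is the probability that some flat meets $Q$ column hulls. Some array therefore has neither property, contrary to Lemma~\ref{lem:finite}.
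\end{proof}

The second step raises the order of intersection of a family.

\begin{lemma}
\label{lem:join}
Let $K_1,\dots,K_n$ be pairwise intersecting polytopes in $\R^e$, with $n\ge2b$. Let $s\le e$, and suppose no $s$-flat meets more than $M$ of the polytopes. Then there is a $2b$-wise intersecting family of $n$ polytopes in $\R^{b(e+1)-1}$ such that no $s$-flat meets more than $bM$ of them.
\end{lemma}

\begin{proof}
By compactness there is an $\eta>0$ such that no $s$-flat comes within distance $\eta$ of more than $M$ of the $K_i$. We work in the hyperplane of $(\R^{e+1})^b$ on which the first coordinates of the $b$ factors sum to one. Let $\tau$ be large.

For each set $I=\{i_1>i_2>\dots>i_{2b}\}$ of indices, choose points $x_g(I)\in K_{i_{2g-1}}\cap K_{i_{2g}}$ for $1\le g\le b$. Define positive weights $w_1(I),\dots,w_b(I)$ with sum one by
\[
w_{g+1}(I)/w_g(I)=\tau^{\,i_{2g}-1/2}.
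\]
Let $p_I$ be the point whose $g$th factor is $w_g(I)\,(1,x_g(I))$, and let $L_i=\conv\{p_I:i\in I\}$. The polytopes $L_i$ are $2b$-wise intersecting.

Consider a point $z=\sum_{I\ni i}\lambda_Ip_I$ of $L_i$, and put $\omega_g(I)=\lambda_Iw_g(I)\tau^{-ig}$. The $g$th factor of $z$ is a positive multiple of $(1,z_g)$, where $z_g$ is the average of the points $x_g(I)$ with weights proportional to $\omega_g(I)$. For $I\ni i$, let $h(I)$ be the number $h$ with $i\in\{i_{2h-1},i_{2h}\}$. When $\lambda_I>0$, the ratio $\omega_{g+1}(I)/\omega_g(I)$ is at least $\tau^{1/2}$ for $g<h(I)$ and at most $\tau^{-1/2}$ for $g\ge h(I)$. Thus $\omega_g(I)\le\tau^{-1/2}\omega_{h(I)}(I)$ whenever $g\ne h(I)$.

Choose $g$ so that some $\omega_g(I)$ is the largest of all these weights. The sets $I$ with $h(I)\ne g$ then carry at most a $\binom n{2b}\tau^{-1/2}$ fraction of the weight in $z_g$. All the other sets have $x_g(I)\in K_i$. Hence, for large $\tau$, the point $z_g$ is within distance $\eta$ of $K_i$.

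If $z$ lies on an $s$-flat $F$, then $(1,z_g)$ lies in the projection to the $g$th factor of the linear span of $F$. So $z_g$ lies on a flat of dimension at most $s$ that depends only on $F$ and $g$. Each of the $b$ values of $g$ therefore accounts for at most $M$ of the polytopes $L_i$ met by $F$.
\end{proof}

\section{Conclusions}

For pairwise intersecting convex sets in $\R^d$, the largest codimension in which a flat can be guaranteed to meet a constant fraction of the sets has order $\sqrt d$. By Lemma~\ref{lem:fraction}, the same is true of two families in which each member of one meets each member of the other. Our arguments leave several matters unresolved:

\begin{enumerate}
\item
Does $(d-r(2,d))/\sqrt d$ converge? Theorem~\ref{thm:main} confines its limit points to the interval $[1/2,\sqrt8]$. We also do not know whether $r(2,5)$ is two or three.

\item
Is $r(k,d)=(2/k+o(1))d$ for each fixed $k\ge3$? We have proved the lower bound for even $k$, but our method does not even show that $r(3,d)\le(1-\varepsilon)d$ for some fixed $\varepsilon>0$ and all large $d$.

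\item
Can every finite pairwise intersecting family be met in its entirety by a bounded number of flats of codimension $\Omega(\sqrt d)$?

\item
The fraction in Lemma~\ref{lem:fraction} passes through several applications of Ramsey's theorem and is extremely small. Can it be made polynomial in $1/d$, perhaps at the cost of a constant factor in the codimension?
\end{enumerate}

\end{document}
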